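\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6.25in, 9.49in}]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}
\newcommand{\FBOX}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Counting decompositions into alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The polytope of alternating sign matrices (ASMs) has the integer decomposition property: a higher spin ASM with line sum $k$ is a sum of $k$ ASMs.
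  We determine, on the exponential scale, in how many ways.
  Suppose that the order $n$ and the line sum $k$ tend to infinity, in an arbitrary relation, and that the normalized prefix sums converge in $L^1$ to a function $f$.
  Then the number of decompositions is $\exp\bigl(kn^2(\int\sigma(f)+o(1))\bigr)$, where $\sigma$ is the surface entropy of square ice.

  This yields the growth constant of the planar alternating sign hypermatrices of Brualdi and Dahl, which are signed analogues of Latin squares, together with the limit shape of their planes.
  The constant does not change if the prefix sums in the third direction are bounded by a function tending to infinity arbitrarily slowly.
  For the $2$-enumeration, we evaluate the constant in closed form: it is $21\zeta(3)/(8\pi^2)$.
\end{abstract}

\section{Introduction}

A {\bf prefix} of a matrix is an initial part of one of its rows or columns.
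An integer $n\times n$ matrix is a {\bf higher spin alternating sign matrix} with line sum $k$, or briefly a matrix of {\bf spin} $k$, if all of its prefix sums lie between $0$ and $k$, and all of its row and column sums equal $k$.
The matrices of spin $1$ are the {\bf alternating sign matrices} (ASMs).
By Zeilberger's product formula~\cite{Z}, the number of ASMs of order $n$ is $\exp\bigl((\log\frac{3\sqrt3}{4}+o(1))n^2\bigr)$.
If every $-1$ entry contributes a factor $2$, then the count becomes $2^{n(n-1)/2}$, see~\cite{MRR,EKLP}.

Behrend and Knight~\cite{BK} proved that every matrix of spin $k$ is a sum of $k$ ASMs.
Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT} established a sign-consistent form of this property for all prefix-bounded matrices, thereby settling a conjecture of Brualdi and Dahl.
These results are signed counterparts of K\H onig's edge-colouring theorem.
The classical counting problem attached to K\H onig's theorem is the enumeration of Latin squares, that is, of the decompositions of the all-ones matrix $J_n$ into permutation matrices.
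Their number is $((1+o(1))n/e^2)^{n^2}$, see~\cite{LW}.
The present paper is devoted to the signed counterpart of this problem:

\medskip
{\it In how many ways can a matrix of spin $k$ be written as a sum of $k$ ASMs?}
\medskip

For $J_n$, this is a question about three-dimensional ASMs.
Following Brualdi and Dahl~\cite{BD}, we call a sequence $(A_1,\dots,A_n)$ of ASMs of order $n$ with $A_1+\dots+A_n=J_n$ a {\bf planar alternating sign hypermatrix} (PASHM), and we refer to the matrices $A_t$ as its {\bf planes}.
We say that a PASHM is {\bf $\boldsymbol r$-bounded} if all entries of all partial sums $A_1+\dots+A_t$ lie between $-r$ and $r+1$.
Such an array is prefix-bounded in all three directions.
Every PASHM is $n$-bounded, while the $0$-bounded ones are the {\bf alternating sign hypermatrices} (ASHMs) of~\cite{BD}.
To our knowledge, no growth constant has been determined for any of these classes.

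Throughout, $w\geq1$ is a fixed real number, and the {\bf weight} of a matrix, or of a sequence of matrices, is $w^N$, where $N$ is the total number of $-1$ entries.
The choices $w=1$ and $w=2$ give the ordinary enumeration and the $2$-enumeration.
Our main result, Theorem~\ref{thm:main}, answers the question above in terms of the surface entropy $\sigma_w$ of the six-vertex model.
Its principal consequence is that the total weight of the $r$-bounded PASHMs of order $n$ is
\[
  \exp\bigl((\kappa_w+o(1))n^3\bigr),\qquad\hbox{where}\quad \kappa_w\coloneqq\int_0^1\!\!\int_0^1\sigma_w(a,b)\,da\,db,
\]
whenever $r=r(n)$ tends to infinity, however slowly (Theorem~\ref{thm:hyper}).
In Theorem~\ref{thm:zeta}, we show that
\[
  \kappa_2=\frac{21\,\zeta(3)}{8\pi^2}=0.3197\ldots,
\]
to be compared with the value $\frac12\log2=0.3465\ldots$ for $n$ unconstrained ASMs.
We also determine the shape of a typical plane (Theorem~\ref{thm:shape}).
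Unlike the limit shape of a random ASM, it has no frozen regions.
The case of bounded $r$, and in particular that of ASHMs, is not settled here: for these classes, $\kappa_w$ is only shown to be an upper bound.

\medskip

The closest earlier results are the variational principles for a single random surface, due to Cohn, Kenyon, and Propp~\cite{CKP}, Sheffield~\cite{S}, and Lammers and Tassy~\cite{LT}.
See also the work of Bufetov and Obukhov~\cite{BO} on the limit shape of ASMs.
From this theory we borrow the surface entropy and the idea of refilling small squares independently.
It estimates the number of ASMs that are \emph{close} to a given shape, and our upper bound follows from this by concavity.

The difficulty lies in the lower bound, where $n^2$ equations must hold \emph{exactly}, although $k$ may be very small compared with $n$.
We start from a canonical decomposition, keep a small fraction of its members in reserve, and refill the others on shifted grids.
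A telescoping identity shows that the shifts remove the bias of every individual prefix sum.
The local lemma then keeps all the errors small at the same time, with no condition relating $k$ to $n$.
Finally, the integer decomposition property lets the reserve absorb these errors.
The passage to $r$-bounded hypermatrices uses the decomposition theorem of~\cite{BFMT}.

\medskip

Section~\ref{sec:prelim} fixes the notation and collects the tools.
Section~\ref{sec:entropy} derives the required properties of the surface entropy.
The main theorem is proved in Section~\ref{sec:main} and applied to hypermatrices in Section~\ref{sec:hyper}.
Section~\ref{sec:two} evaluates $\kappa_2$.

\subsection{Preliminaries}\label{sec:prelim}

A {\bf square} of side $\ell$ with {\bf corner} $c\in\Z^2$ is the set $c+\{0,\dots,\ell\}^2$.
An {\bf edge} is a pair $(p,p+e_i)$, where $e_1,e_2$ are the unit vectors.
The {\bf increment} of a function $C$ on this edge is $\partial_iC(p)\coloneqq C(p+e_i)-C(p)$, and we write $\nabla C\coloneqq(\partial_1C,\partial_2C)$.
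A function on a square is a {\bf real height function} if its increments lie between $0$ and $1$.
An integer-valued real height function is a {\bf height function}.
If $u$ is a real height function, then $\lfloor u\rfloor$ is a height function.

The {\bf entries} of a height function $C$ are the numbers $\partial_1\partial_2C(p)\in\{0,\pm1\}$, one for each unit cell, and its weight is the weight of the matrix of its entries.
Up to an additive constant, $C$ is determined by its entries and its increments along two adjacent sides.
Hence, on a square of side $\ell$, the height functions vanishing at the corner have total weight at most $4^\ell(3w)^{\ell^2}$.

The {\bf corner-sum function} of an $n\times n$ matrix $W$ is $C_W(i,j)\coloneqq\sum_{i'\leq i,\,j'\leq j}W(i',j')$ for $0\leq i,j\leq n$.
Its increments are the prefix sums of $W$.
Thus, an integer matrix $W$ has spin $k$ if and only if $C_W/k$ is a real height function that agrees with $ij/n$ on the boundary.
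A {\bf decomposition} of such a matrix is an ordered $k$-tuple of ASMs with sum $W$.
Let $D(W)$ denote the total weight of the decompositions of $W$.
Hermite's identity $\sum_{t=0}^{k-1}\lfloor x+t/k\rfloor=\lfloor kx\rfloor$ gives the following explicit form of the theorem of Behrend and Knight.

\begin{proposition}\label{prop:idp}
  Let $W$ have spin $k$, and let $G\coloneqq C_W/k$.
  Then the functions $\lfloor G+t/k\rfloor$, $t=0,\dots,k-1$, are the corner-sum functions of the members of a decomposition of $W$.
  \FBOX
\end{proposition}

For $v\in\Z^2$, let $\varrho(v)\coloneqq\max\{v_1,0\}+\max\{v_2,0\}$.
The following extension criterion is standard.

\begin{proposition}\label{prop:ext}
  An integer-valued function $\varphi$ on a non-empty subset of a square extends to a height function if and only if $\varphi(p')-\varphi(p)\leq\varrho(p'-p)$ for all $p,p'$ in its domain.
\end{proposition}
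\begin{proof}
  Necessity follows by summing increments along a shortest lattice path.
  For sufficiency, take the function $p'\mapsto\min_p\{\varphi(p)+\varrho(p'-p)\}$.
\end{proof}

Finally, we need two probabilistic tools, see~\cite{AS,H}.

\begin{proposition}\label{prop:prob}
  {\bf (A)} (Hoeffding) \ A sum of at most $k$ independent random variables, each confined to an interval of length $1$, differs from its mean by more than $\xi k$ with probability at most $2e^{-2\xi^2k}$.

  \medskip\noindent
  {\bf (B)} (Local lemma) \ Suppose that each of $M$ events has probability at most $1/(e(d+1))$ and is mutually independent of all but at most $d\geq1$ of the others.
  Then none of them occurs with probability at least $(1-\frac1{d+1})^M\geq2^{-M}$.
  \FBOX
\end{proposition}

\section{The surface entropy}\label{sec:entropy}

The results of this section are of the kind established in~\cite{CKP,S,LT}, and no novelty is claimed for them.
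We prove them in the form needed later.

For a {\bf slope} $s\in[0,1]^2$ and for $\eta>0$, let $Z_\ell(s,\eta)$ be the total weight of the height functions $C$ on $\{0,\dots,\ell\}^2$ for which $C(0)=0$ and $|C(p)-s\cdot p|\leq\eta\ell$ at every point $p$.
The {\bf surface entropy} is
\[
  \sigma(s)=\sigma_w(s)\coloneqq\inf_{\eta>0}\ \limsup_{\ell\to\infty}\ \ell^{-2}\log Z_\ell(s,\eta).
\]
For a real height function $u$ on a square, let $Z[u]$ denote the total weight of the height functions that agree with $\lfloor u\rfloor$ on the boundary of the square.
Note that $Z[u]\geq1$.

\begin{claim}\label{cl:basic}
  The function $\sigma$ is upper semicontinuous, satisfies $0\leq\sigma\leq\log(3w)$, and vanishes on the boundary of $[0,1]^2$.
\end{claim}
\begin{proof}
  If $\|s-s'\|_1\leq\eta/2$, then $Z_\ell(s',\eta/2)\leq Z_\ell(s,\eta)$, which gives upper semicontinuity.
  The function $\lfloor s\cdot p\rfloor$ shows that $\sigma\geq0$, and the upper bound follows from Section~\ref{sec:prelim}.

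  Suppose that $s_1\in\{0,1\}$, the case $s_2\in\{0,1\}$ being symmetric.
  If $C$ is counted in $Z_\ell(s,\eta)$, then at most $2\eta\ell(\ell+1)$ of the increments $\partial_1C$ differ from $s_1$.
  Their number bounds the number of $-1$ entries, and their positions determine $C$ up to $2^\ell$ choices.
  Thus, for $\eta<1/4$, we have $\sigma(s)\leq H(2\eta)+2\eta\log w$, where $H$ is the binary entropy function.
  Now let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:lower}
  For all $\delta,\eps>0$, there is an integer $\ell_0(\delta,\eps)$ with the following property.
  Let $s\in[\delta,1-\delta]^2$, and let $u$ be a real height function on a square of side $\ell\geq\ell_0(\delta,\eps)$ such that
  \begin{equation}\label{eq:flat}
    |u(p)-u(p')-s\cdot(p-p')|\leq1\quad\hbox{for all }p,p'.
  \end{equation}
  Then $\log Z[u]\geq\ell^2(\sigma(s)-\eps)$.
\end{lemma}
\begin{proof}
  By compactness, it suffices to treat the slopes $s$ in some neighbourhood of a given $s^0\in[\delta,1-\delta]^2$.
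  For every $\eta>0$, there are arbitrarily large integers $h$ with $\log Z_h(s^0,\eta)\geq h^2(\sigma(s^0)-\eps/4)$.
  Let $d\coloneqq\lceil(\eta h+3)/\delta\rceil$ and $\ell_1\coloneqq h+2d$.
  Choosing $\eta$ small and then $h$ large, we may assume that
  \[
    \log Z_h(s^0,\eta)\geq\ell_1^2(\sigma(s^0)-\eps/2).
  \]

  Suppose first that $\ell=\ell_1$ and $\|s-s^0\|_1\leq1/\ell_1$.
  Let $c$ be the corner of the concentric square of side $h$, and let $C$ be a function counted in $Z_h(s^0,\eta)$.
  Define $\varphi(p)\coloneqq\lfloor u(c)\rfloor+C(p-c)$ on the inner square, and $\varphi\coloneqq\lfloor u\rfloor$ on the boundary of the outer one.
  For an inner point $p$ and an outer boundary point $p'$, we have
  \[
    |\varphi(p)-\varphi(p')-s^0\cdot(p-p')|\leq\eta h+3\leq\delta d\leq\delta\|p-p'\|_1.
  \]
  Since $\varrho(v)-s^0\cdot v\geq\delta\|v\|_1$ for every $v$, the condition of Proposition~\ref{prop:ext} holds for such pairs, in both orders.
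  It holds for the remaining pairs because $C$ and $\lfloor u\rfloor$ are height functions.
  An extension of $\varphi$ has at least the weight of $C$, and hence $Z[u]\geq Z_h(s^0,\eta)$.

  For larger $\ell$, place $\lfloor\ell/\ell_1\rfloor^2$ squares of side $\ell_1$ with disjoint interiors in the given square.
  They inherit~\eqref{eq:flat}.
  Filling them independently and keeping $\lfloor u\rfloor$ elsewhere, we get $\log Z[u]\geq\ell^2(\sigma(s^0)-3\eps/4)$ for all large $\ell$.
  Finally, $\sigma(s)\leq\sigma(s^0)+\eps/4$ near $s^0$ by Claim~\ref{cl:basic}.
\end{proof}

\begin{lemma}\label{lem:concave}
  The function $\sigma$ is continuous and concave on $[0,1]^2$.
\end{lemma}
\begin{proof}
  Let $s+v$ and $s-v$ be distinct interior slopes, and let $\eps>0$.
  Consider the real height function $u(p)\coloneqq s\cdot p+\operatorname{dist}(v\cdot p,T\Z)$ on a square of side $L$, divided into squares of side $\ell$.
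  Here $\ell$ is large, $T$ is large compared with $\ell$, and $L\to\infty$.
  On all but a fraction $O(\ell/T)$ of the small squares, $u$ is affine with slope $s+v$ or $s-v$, and the two slopes occur equally often up to the same error.
  Every height function that agrees with $\lfloor u\rfloor$ on the boundaries of the small squares differs from $s\cdot p$ by a quantity bounded independently of $L$.
  Therefore, Lemma~\ref{lem:lower} gives $\sigma(s)\geq\frac12(\sigma(s+v)+\sigma(s-v))-2\eps$.

  A bounded midpoint-concave function on an open convex set is concave and continuous.
  Continuity at the boundary follows from Claim~\ref{cl:basic}, and concavity then extends to the closed square.
\end{proof}

The {\bf mean slope} of a real height function $C$ on a square $S$ of side $L$ with corner $c$ is
\[
  s(C,S)\coloneqq L^{-2}\sum\ [\nabla C(p):p\in c+\{0,\dots,L-1\}^2].
\]
For height functions, it takes at most $(L^2+1)^2$ values.

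\begin{lemma}\label{lem:upper}
  For every $\eps>0$, the following holds for all large $L$ and every $s\in[0,1]^2$.
  On a square of side $L$, the height functions that vanish at the corner and have mean slope $s$ have total weight at most $\exp\bigl(L^2(\sigma(s)+\eps)\bigr)$.
\end{lemma}
\begin{proof}
  In this proof, implied constants depend only on $w$, and it suffices to obtain the bound with $O(\eps)$ in place of $\eps$.
  By the inequality in the first line of the proof of Claim~\ref{cl:basic}, the continuity of $\sigma$, and compactness, there is an $\eta>0$ such that
  \begin{equation}\label{eq:eta}
    \limsup_{\ell\to\infty}\ \ell^{-2}\log Z_\ell(s',\eta)\leq\sigma(s')+\eps\quad\hbox{for every }s'\in[0,1]^2.
  \end{equation}

  Let $\mathcal G$ be the set of functions on $[0,1]^2$ that vanish at $0$ and are non-decreasing and $1$-Lipschitz in each variable.
  It is compact in the uniform norm.
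  Dividing the arguments and values by $L$ and interpolating bilinearly, we regard our height functions as members of $\mathcal G$.

  Fix $g\in\mathcal G$, and let $\bar s\coloneqq\int\nabla g$.
  Divide $[0,1]^2$ into $M^2$ equal squares $K$, and let $s_K$ be the mean of $\nabla g$ on $K$.
  Almost every point is both a point of differentiability of $g$ and a Lebesgue point of $\nabla g$.
  Hence, if $M$ is large, then on all but $\eps M^2$ of the squares $K$, the function $g$ is within $\eta/(8M)$ of an affine function of slope $s_K$.

  Let $U_g$ be a ball around $g$ of radius at most $\eta/(8M)$, and let $\ell\coloneqq\lfloor L/M\rfloor$.
  For large $L$, a height function in $U_g$, restricted to the square of side $\ell$ corresponding to a non-exceptional $K$, is counted in $Z_\ell(s_K,\eta)$ up to an additive constant.
  Bounding the contribution of every other entry by $3w$, we see from~\eqref{eq:eta} and concavity that the height functions in $U_g$ have total weight at most
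  \[
    \exp\Bigl(L^2\Bigl(M^{-2}\sum\nolimits_K\sigma(s_K)+O(\eps)\Bigr)\Bigr)\leq\exp\bigl(L^2(\sigma(\bar s)+O(\eps))\bigr).
  \]
  The mean slope is determined by the boundary values.
  So, after shrinking $U_g$, every height function in $U_g$ has a mean slope $s$ with $|\sigma(s)-\sigma(\bar s)|\leq\eps$ when $L$ is large.
  The lemma follows by covering $\mathcal G$ with finitely many of the balls $U_g$.
\end{proof}

\section{The number of decompositions}\label{sec:main}

Let $W$ be a matrix of order $n$ and spin $k$, and let $G\coloneqq C_W/k$.
The {\bf prefix field} of $W$ is the function $f_W:[0,1)^2\to[0,1]^2$ defined by
\[
  f_W(x,y)\coloneqq\nabla G(\lfloor nx\rfloor,\lfloor ny\rfloor).
\]
Its two components are the row and column prefix sums of $W$, divided by $k$.

\begin{theorem}\label{thm:main}
  Let $W$ run through a sequence of matrices whose orders $n$ and spins $k$ both tend to infinity, and suppose that $f_W$ converges in $L^1$ to a function $f$.
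  Then
  \[
    \frac{\log D(W)}{kn^2}\ \longrightarrow\ I\coloneqq\int_{[0,1]^2}\sigma(f).
  \]
\end{theorem}

\begin{remark}
  It is not enough to assume that the normalized corner sums converge.
  Let $A$ be the ASM with corner sums $\lfloor ij/n\rfloor$.
  The normalized corner sums of $nA$ and of $J_n$ have the same limit.
  However, $nA$ has only one decomposition, since each of its prefix sums is $0$ or $n$.
  $\bullet$
\end{remark}

\subsection{The upper bound}\label{sec:ub}

Fix $\eps>0$, and choose $L\geq2$ so large that Lemma~\ref{lem:upper} applies and $(L^2+1)^2\leq e^{\eps L^2}$.
Cover all but at most $2Ln$ unit cells of $\{0,\dots,n\}^2$ by a grid of squares $S$ of side $L$.
For a decomposition with corner-sum functions $C_0,\dots,C_{k-1}$, record the mean slopes $s_{t,S}\coloneqq s(C_t,S)$.
There are at most $e^{\eps kn^2}$ possible records.
By Lemma~\ref{lem:upper}, the decompositions with a given record have total weight at most
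\begin{equation}\label{eq:record}
  (3w)^{2Lnk}\exp\Bigl(L^2\sum\nolimits_{t,S}\bigl(\sigma(s_{t,S})+\eps\bigr)\Bigr).
\end{equation}
Since $\sum_tC_t=kG$, the average of $s_{t,S}$ over $t$ is $s(G,S)$.
Concavity gives $\sum_t\sigma(s_{t,S})\leq k\,\sigma(s(G,S))$.
The step function with the values $s(G,S)$ converges to $f$ in $L^1$, because $f_W$ does and $L/n\to0$.
As $\sigma$ is uniformly continuous, we obtain $\limsup\,(kn^2)^{-1}\log D(W)\leq I+2\eps$.

\subsection{The lower bound}

Fix $0<\eps<1/4$.
By Claim~\ref{cl:basic} and Lemma~\ref{lem:concave}, there is a number $0<\delta<1/4$ such that $\sigma\leq\eps$ outside $[2\delta,1-2\delta]^2$.
Let
\[
  Q\coloneqq\Bigl\lceil\frac6{\eps\delta}\Bigr\rceil,\qquad q_0\coloneqq\lceil\eps Q\rceil,\qquad\ell\coloneqq\ell_0(\delta,\eps),\qquad\eta\coloneqq\min\Bigl\{\frac\delta Q,\frac1{8\ell^2Q}\Bigr\}.
\]
Note that $q_0\leq2\eps Q$.
In this subsection, $O(1)$ denotes a quantity bounded in terms of these constants only, and distances are measured in the maximum norm.

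\medskip
{\bf Step 1: Good points.} \
For $1\leq q\leq Q$, we call a point $p\in\Z^2$ {\bf $\boldsymbol q$-good} if
\begin{itemize}
\item[(a)] all lattice points within distance $q\ell$ of $p$ lie in $\{0,\dots,n-1\}^2$,
\item[(b)] the values of $\nabla G$ at any two of these points are within distance $\eta$, and
\item[(c)] $\nabla G(p)\in[\delta+q\eta,\,1-\delta-q\eta]^2$.
\end{itemize}
Let $\lambda(p)$ be the largest $q$ for which $p$ is $q$-good, and let $\lambda(p)\coloneqq0$ if there is none.
Every point within distance $\ell$ of a $(q+1)$-good point is $q$-good, so
\begin{equation}\label{eq:lip}
  |\lambda(p)-\lambda(p')|\leq1\quad\hbox{whenever }\|p-p'\|_\infty\leq\ell.
\end{equation}

For every fixed $v\in\Z^2$, the $L^1$-distance between $f_W$ and its translate by $v/n$ tends to $0$, since $f_W\to f$ and translation is continuous in $L^1$.
Thus, all but $o(n^2)$ points of $\{0,\dots,n-1\}^2$ satisfy (a) and (b) with $q=Q$.
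If such a point $p$ violates (c), then $\sigma(\nabla G(p))\leq\eps$, because $Q\eta\leq\delta$.
Consequently,
\begin{equation}\label{eq:goodsum}
  \sum\ [\sigma(\nabla G(p))-\eps:\lambda(p)=Q]\ \geq\ n^2(I-2\eps-o(1)).
\end{equation}

\medskip
{\bf Step 2: Refilling.} \
We start from the decomposition $B_t\coloneqq\lfloor G+t/k\rfloor$, $0\leq t<k$, given by Proposition~\ref{prop:idp}.
Fix a bijection between the residues modulo $Q\ell^2$ and the pairs $(q,z)$ with $1\leq q\leq Q$ and $z\in(\Z/\ell\Z)^2$.
The pair assigned to the residue of $t$ is the {\bf type} of $t$.
An index of type $(q,z)$ is {\bf active} if $q>q_0$, and it is a {\bf reserve} index otherwise.
The number $m$ of reserve indices is at least $\eps k-O(1)$.

For the indices of one type, the numbers $t/k$ form a maximal arithmetic progression of difference $Q\ell^2/k$ in $[0,1)$.
Hence, if $\Phi:[0,1)\to[0,1]$ is a step function with at most $4\ell$ jumps, then
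\begin{equation}\label{eq:riemann}
  \sum\ [\Phi(t/k):t\hbox{ is of type }(q,z)]=\frac k{Q\ell^2}\int_0^1\Phi(\theta)\,d\theta+O(1).
\end{equation}
Let $e$ be an edge on which $G$ has increment $\gamma$.
The increment of $\lfloor G+\theta\rfloor$ on $e$ is such a step function of $\theta$, and its integral is $\gamma$, since $\int_0^1\lfloor x+\theta\rfloor\,d\theta=x$.
Writing $\partial C(e)$ for the increment of $C$ on $e$, we get
\begin{equation}\label{eq:base}
  \sum\ [\partial B_t(e):t\hbox{ is of type }(q,z)]=\frac{k\gamma}{Q\ell^2}+O(1).
\end{equation}

Let $t$ be an active index of type $(q,z)$.
The {\bf tiles} of $t$ are the squares of side $\ell$ whose corner $c$ satisfies $c\equiv z\pmod\ell$ and $\lambda(c)\geq q$.
They lie in $\{0,\dots,n\}^2$ and have disjoint interiors.
By (b) and (c), all increments of $G$ on a tile lie between $\delta$ and $1-\delta$.

On each tile of $t$, replace $B_t$ by a random height function with the same boundary values, chosen with probability proportional to its weight.
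These choices are made independently for all active indices and all of their tiles.
The resulting function $C_t$ is the corner-sum function of an ASM.
For an edge $e$, let
\[
  X_e\coloneqq\sum\ [\partial C_t(e)-\partial B_t(e):t\hbox{ is active}].
\]

\medskip
{\bf Step 3: The shifts remove the bias.}

\begin{claim}\label{cl:bias}
  If $k$ is large, then $|\mathbb EX_e|\leq3k/Q$ for every edge $e$.
\end{claim}
\begin{proof}
  Let $e=(p,p+e_i)$.
  For each $z$, let $S_z$ be the square of side $\ell$ whose corner $c_z$ satisfies $c_z\equiv z\pmod\ell$ and $p-c_z\in\{0,\dots,\ell-1\}^2$.
  The edge $e$ lies in $S_z$, and any other square of the same grid contains endpoints of $e$ only on its boundary.
  Thus, for an active index $t$ of type $(q,z)$, the value $\partial C_t(e)$ depends only on the filling of $S_z$, and it equals $\partial B_t(e)$ if $S_z$ is not a tile of $t$.

  By~\eqref{eq:lip}, the $\ell^2$ numbers $\lambda(c_z)$ lie in $\{\lambda_0,\lambda_0+1\}$ for some $\lambda_0$.
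  The indices with $q>\lambda_0+1$ contribute nothing to $X_e$.
  Those with $q=\lambda_0+1$ contribute at most $k/Q+O(1)$ in absolute value.
  It remains to consider a value $q$ with $q_0<q\leq\lambda_0$.
  For such a $q$ and every $z$, the square $S_z$ is a tile of the indices of type $(q,z)$.

  Let $s\coloneqq\nabla G(p)$.
  Let $\Phi_z(\theta)$ be the expected increment on $e$ of a random filling of $S_z$ with boundary values $\lfloor G+\theta\rfloor$.
  As $S_z$ has $4\ell$ boundary points, \eqref{eq:riemann} applies to $\Phi_z$.
  For comparison, let $C^\theta$ be a random filling of $\{0,\dots,\ell\}^2$ with boundary values $\lfloor s\cdot x+\theta\rfloor$, and let
  \[
    \psi(x)\coloneqq\int_0^1\mathbb E\,\partial_iC^\theta(x)\,d\theta\qquad\hbox{for }x\in\{0,\dots,\ell-1\}^2.
  \]
  Along each of the $\ell$ lines in direction $e_i$, the sum of the increments $\partial_iC^\theta(x)$ telescopes to a difference of two boundary values.
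  The integral of this difference over $\theta$ is $\ell s_i$.
  Therefore,
  \begin{equation}\label{eq:tele}
    \sum\nolimits_x\psi(x)=\ell^2s_i.
  \end{equation}

  By (b), on $S_z$ the function $G$ is within $2\ell\eta$ of the affine function $G_z(x)\coloneqq G(c_z)+s\cdot(x-c_z)$.
  So the boundary values of $\lfloor G+\theta\rfloor$ and $\lfloor G_z+\theta\rfloor$ coincide, except when $\theta$ lies in a subset of $[0,1)$ of measure at most $4\ell\cdot2\ell\eta\leq1/Q$.
  The integrand defining $\psi$ has period $1$, so the constant $G(c_z)$ is immaterial, and we obtain
  \[
    \Bigl|\int_0^1\Phi_z(\theta)\,d\theta-\psi(p-c_z)\Bigr|\leq\frac1Q.
  \]
  As $z$ varies, $p-c_z$ runs through $\{0,\dots,\ell-1\}^2$.
  By~\eqref{eq:riemann} and~\eqref{eq:tele}, the sum of $\mathbb E\,\partial C_t(e)$ over all indices with the given value of $q$ is within $k/Q^2+O(1)$ of $ks_i/Q$.
  By~\eqref{eq:base}, the corresponding sum of $\partial B_t(e)$ is $ks_i/Q+O(1)$.
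  Summing over $q$ gives $|\mathbb EX_e|\leq2k/Q+O(1)$.
\end{proof}

The summands of $X_e$ are independent.
By Claim~\ref{cl:bias} and Proposition~\ref{prop:prob}(A), the event $|X_e|>4k/Q$ has probability at most $2e^{-2k/Q^2}$.
If the initial points of two edges are at distance at least $\ell$, then their squares $S_z$ are different for every $z$.
Hence each of these events is mutually independent of all but at most $8\ell^2$ of the others.
There are at most $4n^2$ edges, so for large $k$, Proposition~\ref{prop:prob}(B) gives
\begin{equation}\label{eq:lll}
  \mathbb P\bigl(|X_e|\leq4k/Q\hbox{ for every edge }e\bigr)\geq2^{-4n^2}.
\end{equation}

\medskip
{\bf Step 4: Absorption.} \
Consider an outcome belonging to the event in~\eqref{eq:lll}, and let
\[
  R\coloneqq C_W-\sum\ [C_t:t\hbox{ is active}].
\]
This function is integer-valued, it agrees with $m\cdot ij/n$ on the boundary, and
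\[
  \partial R(e)=\sum\ [\partial B_t(e):t\hbox{ is a reserve index}]-X_e.
\]
We claim that $0\leq\partial R(e)\leq m$ for every edge $e$.
This is clear if $X_e=0$.
Otherwise, $e$ lies in a tile, so the increment $\gamma$ of $G$ on $e$ lies between $\delta$ and $1-\delta$.
By~\eqref{eq:base}, the sum above is $m\gamma+O(1)$.
Its distance from both $0$ and $m$ is at least $\delta\eps k-O(1)\geq6k/Q-O(1)$, which exceeds $|X_e|$ for large $k$.

Thus, $R$ is the corner-sum function of a matrix of spin $m$.
By Proposition~\ref{prop:idp}, this matrix is a sum of $m$ ASMs.
Placing them at the reserve indices, we obtain a decomposition of $W$.
Different outcomes give different decompositions.
As $w\geq1$, the weight of the decomposition is at least the product of the weights of the fillings.
It follows from~\eqref{eq:lll} that
\[
  D(W)\geq2^{-4n^2}\prod_{t\text{ active}}\ \prod_{S\text{ tile of }t}Z\bigl[(G+t/k)|_S\bigr].
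\]

Every factor of the double product is at least $1$.
If $S$ has corner $c$, then~\eqref{eq:flat} holds on $S$ with $s=\nabla G(c)$, because $2\ell\eta\leq1$.
By Lemma~\ref{lem:lower}, the logarithm of the corresponding factor is at least $\ell^2(\sigma(\nabla G(c))-\eps)$.
A point $c$ with $\lambda(c)=Q$ is the corner of a tile for $(Q-q_0)k/(Q\ell^2)+O(1)$ active indices.
Keeping only these tiles and using~\eqref{eq:goodsum} and $k\to\infty$, we conclude that
\[
  \liminf\frac{\log D(W)}{kn^2}\geq\Bigl(1-\frac{q_0}Q\Bigr)(I-2\eps)\geq(1-2\eps)I-2\eps.
\]
Letting $\eps\to0$ here and in Section~\ref{sec:ub} completes the proof of Theorem~\ref{thm:main}.
\FBOX

\section{Prefix-bounded hypermatrices}\label{sec:hyper}

Let $P(n,r)$ denote the total weight of the $r$-bounded PASHMs of order $n$.
To control the third direction, we use the following special case of Corollary~5.4 in~\cite{BFMT}.
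It arises when both the lower and the upper prefix bounds are the prefix sums of the matrix itself.

\begin{proposition}\label{prop:BFMT}
  Let $A$ be a non-negative integer matrix, and let $N\geq1$ be an integer.
  Then $A$ is a sum of $N$ non-negative integer matrices with the following property: whenever a prefix of $A$ has sum $x$, the same prefix of each summand has sum $\lfloor x/N\rfloor$ or $\lceil x/N\rceil$.
  \FBOX
\end{proposition}

\begin{theorem}\label{thm:hyper}
  If the integers $r=r(n)$ tend to infinity, then $n^{-3}\log P(n,r)\to\kappa_w$.
  In particular, the number of all PASHMs of order $n$ is $\exp\bigl((\kappa_1+o(1))n^3\bigr)$.
\end{theorem}
\begin{proof}
  The prefix field of $J_n$ converges uniformly to $f(x,y)=(y,x)$, and $\int\sigma(f)=\kappa_w$.
  Since $P(n,r)\leq D(J_n)$, the upper bound follows from Theorem~\ref{thm:main}.

  For the lower bound, let $k\coloneqq\min\{r,\lfloor\sqrt n\rfloor\}$, and write $n=Nk+d$ with $0\leq d<k$.
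  Subtract $d$ pairwise disjoint permutation matrices from $J_n$.
  The remaining $(0,1)$-matrix has line sums $Nk$, and its prefixes of length $j$ have sums between $j-d$ and $j$.
  Proposition~\ref{prop:BFMT} splits it into $(0,1)$-matrices $W_1,\dots,W_N$ of spin $k$.
  Their prefix fields are uniformly within $O(1/k+k/n)$ of $f$.
  Applying Theorem~\ref{thm:main} to a matrix $W_\nu$ that minimizes $D(W_\nu)$, we get
  \[
    \prod\nolimits_{\nu=1}^ND(W_\nu)\geq\exp\bigl(Nkn^2(\kappa_w-o(1))\bigr)=\exp\bigl(n^3(\kappa_w-o(1))\bigr).
  \]

  Concatenate arbitrary decompositions of $W_1,\dots,W_N$, and append the $d$ permutation matrices.
  The result is a PASHM.
  The partial sums ending with a complete block, or with one of the appended matrices, are $(0,1)$-matrices.
  Every other partial sum differs from one of these, or from the zero matrix, by a sum of fewer than $k\leq r$ ASMs.
  Hence the PASHM is $r$-bounded.
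\end{proof}

For $w=1$ and $w=2$, the function $\sigma_w$ is known to be strictly concave on $(0,1)^2$.
See~\cite{S,LT} and Section~2 of~\cite{BO} for $w=1$, and~\cite{CKP} together with Section~\ref{sec:two} for $w=2$.
This allows us to describe a typical plane.

\begin{theorem}\label{thm:shape}
  Let $w\in\{1,2\}$, let $r(n)\to\infty$, and choose an $r$-bounded PASHM of order $n$ with probability proportional to its weight.
  For every $0<\xi<1$, there is a $c>0$ such that the following holds with probability at least $1-e^{-cn^3}$ for all large $n$.
  All but at most $\xi n$ of the planes $A_t$ satisfy
  \begin{equation}\label{eq:shape}
    |C_{A_t}(i,j)-ij/n|\leq\xi n\quad\hbox{for all }i,j.
  \end{equation}
\end{theorem}
\begin{proof}
  We use the notation of Section~\ref{sec:ub} with $W=J_n$, so that $G=ij/n$.
  Suppose that the corner-sum function $C_t$ of a plane violates~\eqref{eq:shape} at $(i_0,j_0)$.
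  The function $C_t-G$ vanishes on the boundary, and its increments have absolute value at most $1$.
  So at the points $(i_0,j)$ with $|j-j_0|\leq\xi n/2$, it has constant sign and absolute value at least $\xi n/2$.
  Sum $\partial_1(C_t-G)$ over the points $(i,j)$ with $0\leq i<i_0$ and $|j-j_0|\leq\xi n/2$.
  Apart from $O(Ln)$ terms, this sum splits into sums over grid squares.
  For large $n$, we obtain
  \[
    L^2\sum\nolimits_S\|s_{t,S}-s(G,S)\|_\infty\geq\xi^2n^2/3.
  \]
  Let $\gamma\coloneqq\xi^2/100$, and call the pair $(t,S)$ {\bf deviant} if $s(G,S)\in[\gamma,1-\gamma]^2$ and $\|s_{t,S}-s(G,S)\|_\infty\geq\gamma$.
  The other squares contribute at most $(5\gamma+o(1))n^2$ to the left-hand side.
  Hence $t$ belongs to at least $\gamma n^2/L^2$ deviant pairs.

  By strict concavity and compactness, there is a $c_0>0$, depending only on $\gamma$ and $w$, such that
  \[
    2\sigma\Bigl(\frac{s+\bar s}2\Bigr)-\sigma(s)-\sigma(\bar s)\geq c_0
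  \]
  whenever $\bar s\in[\gamma,1-\gamma]^2$ and $\|s-\bar s\|_\infty\geq\gamma$.
  For a supergradient $h$ of $\sigma$ at $\bar s$, this implies $\sigma(s)\leq\sigma(\bar s)+h\cdot(s-\bar s)-c_0$.
  Take $\bar s=s(G,S)$, and use the ordinary supergradient inequality for the pairs that are not deviant.
  The linear terms cancel when we sum over $t$.
  Thus, every deviant pair improves the estimate $\sum_t\sigma(s_{t,S})\leq n\,\sigma(s(G,S))$ by $c_0$.

  By~\eqref{eq:record}, the PASHMs in which more than $\xi n$ planes violate~\eqref{eq:shape} have total weight at most $\exp\bigl(n^3(\kappa_w+2\eps-c_0\gamma\xi+o(1))\bigr)$.
  Choose $\eps\coloneqq c_0\gamma\xi/4$, and compare this bound with Theorem~\ref{thm:hyper}.
\end{proof}

\begin{corollary}\label{cor:ashm}
  The number of ASHMs of order $n$ is at least $2^{n^3/24-O(n^2)}$ and at most $\exp\bigl((\kappa_1+o(1))n^3\bigr)$.
\end{corollary}
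\begin{proof}
  The upper bound is immediate from Theorem~\ref{thm:hyper}.
  For the lower bound, take the diamond ASHM of~\cite{BD}.
  Its non-zero entries occupy the positions $(i,j,t)$ with $|i-j|\leq t-1$ and $t+1\leq i+j\leq2n+1-t$.
  These form a tetrahedron of volume $n^3/3+O(n^2)$, which contains $n^3/24-O(n^2)$ disjoint $2\times2\times2$ blocks.
  Replacing the entries of a block by zeros deletes two adjacent entries of opposite signs from each line that meets it.
  Doing so for any subset of the blocks therefore gives an ASHM.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:hyper} implies that both $\liminf_nn^{-3}\log P(n,r)$ and $\limsup_nn^{-3}\log P(n,r)$ tend to $\kappa_w$ as $r\to\infty$.
  We do not know whether the two coincide for a fixed $r$, even for ASHMs.
  Our construction needs blocks of many planes in order to average out the errors of the refilling.
  $\bullet$
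\end{remark}

\section{The 2-enumeration}\label{sec:two}

By the correspondence of Elkies, Kuperberg, Larsen, and Propp~\cite{EKLP}, the heights of a domino tiling, restricted to one of the two sublattices, form a height function in our sense after an affine change of variables.
Under this correspondence, the weight with $w=2$ counts the tilings that give the same height function, up to a factor $2^{O(\ell)}$ on a square of side $\ell$, and there is one domino per unit cell.
Consequently, $\sigma_2$ is the entropy per domino, which was computed by Cohn, Kenyon, and Propp~\cite{CKP}.
In our coordinates, their formula reads as follows, where $\Lambda(x)\coloneqq-\int_0^x\log(2\sin y)\,dy$.

\begin{proposition}\label{prop:CKP}
  For $0<a,b<1$, we have $\sigma_2(a,b)=\frac1\pi\sum_{i=1}^4\Lambda(x_i)$, where the positive numbers $x_1,\dots,x_4$ are determined by
  \[
    x_1+x_2+x_3+x_4=\pi,\quad x_2+x_3=\pi a,\quad x_3+x_4=\pi b,\quad\sin x_1\sin x_3=\sin x_2\sin x_4.
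  \]
  \FBOX
\end{proposition}

\begin{theorem}\label{thm:zeta}
  We have $\kappa_2=21\zeta(3)/(8\pi^2)$.
  Thus, whenever $r(n)\to\infty$, the $2$-enumeration of the $r$-bounded PASHMs of order $n$ is
  \[
    \exp\Bigl(\Bigl(\frac{21\,\zeta(3)}{8\pi^2}+o(1)\Bigr)n^3\Bigr).
  \]
\end{theorem}
\begin{proof}
  Let $\alpha\coloneqq\pi a$ and $\beta\coloneqq\pi b$.
  The three linear equations in Proposition~\ref{prop:CKP} give $x_1=\pi-\alpha-\beta+x_3$, $x_2=\alpha-x_3$, and $x_4=\beta-x_3$.
  The last equation says that $\sum_i\Lambda(x_i)$ is stationary with respect to $x_3$.
  Therefore,
  \[
    \frac{\partial\sigma_2}{\partial a}=\log\mu,\qquad\hbox{where}\quad\mu\coloneqq\frac{\sin x_1}{\sin x_2}=\frac{\sin x_4}{\sin x_3}.
  \]
  Since $\sin x_1=\sin(\beta+x_2)$ and $\sin x_4=\sin(\beta-x_3)$, we have
  \[
    \cot x_2=\frac{\mu-\cos\beta}{\sin\beta},\qquad\cot x_3=\frac{\mu+\cos\beta}{\sin\beta},\qquad\cot\alpha=\cot(x_2+x_3)=\frac{\mu^2-1}{2\mu\sin\beta}.
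  \]
  It follows that $\partial\sigma_2/\partial a=\arsinh(\sin\beta\cot\alpha)$.

  The function $\sigma_2$ vanishes for $a\in\{0,1\}$, so $\int_0^1\sigma_2\,da=\int_0^1(\frac12-a)\frac{\partial\sigma_2}{\partial a}\,da$.
  Substituting $\phi=\pi/2-\alpha$ and using symmetry, we get
  \[
    \kappa_2=\frac4{\pi^3}\int_0^{\pi/2}\phi\,F(\phi)\,d\phi,\qquad\hbox{where}\quad F(\phi)\coloneqq\int_0^{\pi/2}\arsinh(\sin\beta\tan\phi)\,d\beta.
  \]
  For $\tau>0$, we have
  \[
    \frac d{d\tau}\int_0^{\pi/2}\arsinh(\tau\sin\beta)\,d\beta=\int_0^{\pi/2}\frac{\sin\beta\,d\beta}{\sqrt{1+\tau^2\sin^2\beta}}=\frac{\arctan\tau}\tau,
  \]
  and hence $F'(\phi)=2\phi/\sin2\phi$.
  Moreover, $F(0)=0$, and $F$ has only a logarithmic singularity at $\pi/2$.
  We integrate by parts, substitute $y=2\phi$, and symmetrize under $y\mapsto\pi-y$:
  \[
    \int_0^{\pi/2}\phi\,F(\phi)\,d\phi=\int_0^{\pi/2}\frac{\phi\,(\pi^2/4-\phi^2)}{\sin2\phi}\,d\phi=\frac1{16}\int_0^\pi\frac{y(\pi-y)(\pi+y)}{\sin y}\,dy=\frac{3\pi}{32}\int_0^\pi\frac{y(\pi-y)}{\sin y}\,dy.
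  \]
  On $[0,\pi]$, we have $y(\pi-y)=\frac8\pi\sum_{j\text{ odd}}j^{-3}\sin jy$, and $\int_0^\pi\frac{\sin jy}{\sin y}\,dy=\pi$ for odd $j\geq1$.
  Termwise integration is justified by the bound $|\sin jy/\sin y|\leq j$.
  So the last integral equals $8\sum_{j\text{ odd}}j^{-3}=7\zeta(3)$, and
  \[
    \kappa_2=\frac4{\pi^3}\cdot\frac{3\pi}{32}\cdot7\zeta(3)=\frac{21\,\zeta(3)}{8\pi^2}.
  \]
  The second statement follows from Theorem~\ref{thm:hyper}.
\end{proof}

\end{document}
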